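\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{paralist}
\usepackage[inner=2.5cm,outer=2.5cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modi}{mod}
\DeclareMathOperator{\EIP}{EIP}
\DeclareMathOperator{\EKP}{EKP}
\DeclareMathOperator{\CJT}{CJT}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\udim}{\underline{dim}}
\newcommand{\ZA}{\mathbb{Z}A_{\infty}}
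\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[The Auslander-Reiten quiver of a generalized Beilinson algebra]{The Auslander-Reiten quiver of a generalized Beilinson algebra and its modules of constant Jordan type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the shape of every component of the Auslander-Reiten quiver of the generalized Beilinson algebra $B(n,r)$, $(n,r)\neq(2,2)$. All regular components are of type $\ZA$, and each of them contains a cone of equal images modules and a cone of equal kernels modules. This extends a theorem of Worch from $n=2$ to arbitrary $n$.

We also show that a module in a regular component has constant Jordan type if and only if its quasi-composition factors do. For $r\geq 3$, the gap between the two cones can have any width, and the positions of the quasi-simple modules of constant Jordan type in the gap can be prescribed arbitrarily.
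\end{abstract}

\maketitle

\section*{Introduction}

Modules of constant Jordan type were introduced by Carlson, Friedlander and Pevtsova \cite{CFP}, and the equal images and equal kernels properties by Carlson, Friedlander and Suslin \cite{CFS}. To study these notions for an elementary abelian $p$-group of rank $r\geq 2$, Worch \cite{Wo1} passed to the generalized Beilinson algebra $B(n,r)$, whose modules are the graded modules over $k[x_1,\ldots,x_r]$ that are concentrated in degrees $0,\ldots,n-1$. She defined corresponding subcategories $\CJT(n,r)$, $\EIP(n,r)$ and $\EKP(n,r)$ of $\modi B(n,r)$, and proved that $\EIP(n,r)$ is a torsion class closed under the Auslander-Reiten translate $\tau$, with the dual statement for $\EKP(n,r)$.

Her main results on the Auslander-Reiten quiver $\Gamma(n,r)$ concern the case $n=2$, $r\geq 3$. Here $B(2,r)$ is the wild Kronecker algebra $\cK_r$, and all regular components are of type $\ZA$ by Ringel's theorem \cite{Ri1}. According to \cite[Theorem (B)]{Wo1}, each regular component $\cC$ meets $\EIP(2,r)$ and $\EKP(2,r)$ in two non-empty cones, and the width $\cW(\cC)$ of the gap between them is unbounded. That theorem also describes the modules of constant Jordan type in $\cC$ when $\cW(\cC)\leq 1$. Bissinger \cite{Bi1} showed that every width is attained by $|k|$ components of $\Gamma(2,r)$. Further work on the Kronecker algebra and its universal covering can be found in \cite{Bi2,BF,Li1,Li2}.

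For $n\geq 3$, the algebra $B(n,r)$ is not hereditary and much less is known. Kerner observed that $B(3,2)$ is wild concealed (see \cite[\S 4]{Wo2}). For general $n$, Worch \cite{Wo2} used one-point extensions to study one countable family of components, namely those containing generalized $W$-modules. She left open whether there are $\ZA$-components consisting entirely of equal kernels modules.

We describe all components for all $n$. Put $c=2$ if $r\geq 3$ and $c=3$ if $r=2$. The key fact is that both ends of every $\tau$-orbit of $B(n,r)$ consist of modules over copies of the small algebra $B(c,r)$.

\begin{theo}[A]
Let $n,r\geq 2$ and $(n,r)\neq(2,2)$.
\begin{enumerate}[(i)]
\item There are constants $\rho=\rho(r)>1$ and $C=C(n,r)$ such that for every non-zero $B(n,r)$-module $M$ and every $m\geq \log_\rho\dim_k M+C$, the module $\tau^mM$ lies in $\EIP(n,r)$ and is supported on the first $c$ vertices. Dually, $\tau^{-m}M$ lies in $\EKP(n,r)$ and is supported on the last $c$ vertices.
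\item The components of the stable part of $\Gamma(n,r)$ are of type $\ZA$ and correspond bijectively to the regular components of $\Gamma(c,r)$. In particular, every regular component of $\Gamma(n,r)$ is of type $\ZA$.
\item There is one preprojective and one preinjective component, both copies of those of $\Gamma(c,r)$. Every other non-regular component arises from $\ZA$ by attaching to its boundary the $\tau$-orbit of one projective module, of one injective module, or of one of each. For $n>c$, the number of these components is $n-2$ if $r=2$, it is $n-1$ if $r=3$, and it is $2(n-2)$ if $r\geq 4$.
\end{enumerate}
\end{theo}

Part (i) answers the question from \cite{Wo2} in the negative. The case $n=r\geq3$ is that of Beilinson's algebra of $\mathbb{P}^{r-1}$ \cite{Be}. The picture resembles Kerner's description of wild tilted algebras in terms of their end algebras \cite{Ke}, although no tilting theory is used here beyond the case $B(3,2)$.

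All modules in the non-regular components have constant Jordan type. For the regular components we prove:

\begin{theo}[B]
Let $n,r\geq 2$ and $(n,r)\neq(2,2)$.
\begin{enumerate}[(i)]
\item Let $\cC$ be a regular component of $\Gamma(n,r)$. There are a unique quasi-simple module $W_{\cC}\in\cC$ and a unique $\cW(\cC)\in\mathbb{N}_0$ such that $\EIP(n,r)\cap\cC$ is the cone of predecessors of $W_{\cC}$ and $\EKP(n,r)\cap\cC$ is the cone of successors of $\tau^{-\cW(\cC)-1}W_{\cC}$.
\item Let $\Sigma(\cC)\subseteq\{1,\ldots,\cW(\cC)\}$ be the set of all $s$ with $\tau^{-s}W_{\cC}\notin\CJT(n,r)$. The module in $\cC$ with quasi-socle $\tau^{-a}W_{\cC}$ and quasi-top $\tau^{-b}W_{\cC}$ has constant Jordan type if and only if $[a,b]\cap\Sigma(\cC)=\emptyset$.
\item Let $r\geq 3$. For every $w\in\mathbb{N}_0$ and every subset $\Sigma\subseteq\{1,\ldots,w\}$, there are infinitely many regular components $\cC$ of $\Gamma(n,r)$ with $\cW(\cC)=w$ and $\Sigma(\cC)=\Sigma$.
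\end{enumerate}
\end{theo}

For $r\geq 3$, this is a complete list of the ways in which the three subcategories can meet a regular component. The four assertions of \cite[Theorem (B)]{Wo1} are special cases, and (ii) and (iii) go beyond them already for $n=2$. The case $\Sigma(\cC)=\emptyset$ of (ii) is due to Worch, see \cite[3.27]{Wo3} as used in \cite[\S 4]{Wo2}. We do not determine which pairs $(w,\Sigma)$ occur for $r=2$.

Section 1 fixes notation, computes some Auslander-Reiten translates and collects what we need about $B(c,r)$. In Section 2, we study the iterates of $\tau$ and prove Theorem (A). Section 3 contains the proof of Theorem (B) and some examples.

\section{Modules for generalized Beilinson algebras}

\subsection{Definitions and basic results}
Let $k$ be an algebraically closed field and let $n,r\geq 2$. The characteristic of $k$ is arbitrary. Since \cite{Wo1} assumes $\operatorname{char}k\geq n$ for the sake of the application to group algebras, we include the short proofs of the results that we take from there. Our reference for Auslander-Reiten theory is \cite{ASS}.

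Let $R=k[x_1,\ldots,x_r]$ carry its standard grading, and put $V=R_1$ and $\fm=(x_1,\ldots,x_r)$. For a graded $R$-module $G$, the shift $G[i]$ is given by $G[i]_j=G_{j-i}$. For an interval $J\subseteq\mathbb{Z}$, we write $G_J$ for the subquotient $\bigoplus_{j\in J}G_j$.

The algebra $B=B(n,r)$ is given by the quiver with vertices $0,\ldots,n-1$ and arrows $x_1,\ldots,x_r$ from each vertex to the next one, subject to the relations $x_ix_j=x_jx_i$. We identify $\modi B$ with the category of finite-dimensional graded $R$-modules supported in $[0,n-1]$. It has a duality $D$ with $(DM)_i=(M_{n-1-i})^*$ and $D\tau\cong\tau^{-1}D$. The indecomposable projective and injective modules are $P(i)=R[i]_{[0,n-1]}$ and $I(i)=DP(n-1-i)$, and $S(i)$ denotes the simple module in degree $i$. The Nakayama functor $\nu$ satisfies $(\nu M)_i=\Hom(M,P(i))^*$. If $P_1\to P_0$ is any projective presentation of $M$, then the kernel of $\nu P_1\to\nu P_0$ is the direct sum of $\tau M$ and an injective module, and the latter is zero if the presentation is minimal.

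The modules supported in an interval $J\subseteq[0,n-1]$ are the modules over a factor algebra $B_J\cong B(|J|,r)$, whose translate we denote by $\tau_J$. They are closed under extensions. Hence an Auslander-Reiten sequence in $\modi B$ whose end terms are $B_J$-modules is also an Auslander-Reiten sequence in $\modi B_J$. We use this without further mention.

\begin{defi}[{\cite[\S 2.1]{Wo1}}]
A $B$-module $M$ belongs to
\begin{enumerate}[(a)]
\item $\EIP(n,r)$ if $\alpha\colon M_i\to M_{i+1}$ is surjective for all $\alpha\in V\setminus 0$ and $0\leq i\leq n-2$,
\item $\EKP(n,r)$ if all these maps are injective,
\item $\CJT(n,r)$ if for each $j\geq 1$, the rank $\rk^j_\alpha(M)$ of $\alpha^j\colon M\to M$ does not depend on $\alpha\in V\setminus 0$.
\end{enumerate}
\end{defi}

The category $\EIP(n,r)$ contains the injective modules and is closed under factor modules and extensions. The category $\EKP(n,r)=D\EIP(n,r)$ has the dual properties.

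For $\alpha\in V\setminus 0$ and $0\leq i<i+j\leq n-1$, Worch's test module is $X_\alpha^{i,j}=(R/\alpha^jR)[i]_{[0,n-1]}$. Its resolution $0\to P(i+j)\to P(i)\to X_\alpha^{i,j}\to 0$ gives exact sequences
\begin{equation}\label{test}
0\to\Hom(X_\alpha^{i,j},M)\to M_i\xrightarrow{\alpha^j}M_{i+j}\to\Ext^1(X_\alpha^{i,j},M)\to 0 .
\end{equation}

Let $\cN(n,r)$ be the class of modules $Z$ for which there is a line in $V$ such that every linear form outside this line is injective on $Z_0,\ldots,Z_{n-2}$. It contains $\EKP(n,r)$ and all $X_\alpha^{i,j}$. The socle of a module $Z\in\cN(n,r)$ is $Z_{n-1}$, so a morphism into $Z$ is zero as soon as it is zero in degree $n-1$.

\begin{prop}[cf.\ {\cite[\S 2.2]{Wo1}}]\label{basic}~
\begin{enumerate}[(i)]
\item We have $\Hom(M,Z)=0$ for $M\in\EIP(n,r)$ and $Z\in\cN(n,r)$.
\item If $\Hom(M,X_\alpha^{i,1})=0$ for all $i$ and $\alpha$, then $\tau M\in\EIP(n,r)$.
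\item $\EIP(n,r)$ is closed under $\tau$, and $\EKP(n,r)$ is closed under $\tau^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
$(i)$: Let $U$ be the image of a morphism $M\to Z$. Some linear form induces bijections $U_i\to U_{i+1}$ for $0\leq i\leq n-2$, so all $U_i$ have the same dimension $d$. Then every $\alpha\neq 0$ induces a bijection $U_0\to U_1$. The determinant is a homogeneous polynomial of degree $d$ on $V$ without non-trivial zeros, whence $d=0$.

$(ii)$: Combine (\ref{test}) with the Auslander-Reiten formula $\Ext^1(X,\tau M)\cong\underline{\Hom}(M,X)^*$.

$(iii)$: This follows from (i), (ii) and duality.
\end{proof}

\subsection{Some Auslander-Reiten translates}
For $d\geq 1$, let $M(d)=R_{d-1}\oplus R_d$, considered as a module over $\cK_r=B(2,r)$, and let $W(d)=DM(d)$. These are the modules $M^{(r)}_{d+1,2}\in\EKP(2,r)$ and $W^{(r)}_{d+1,2}\in\EIP(2,r)$ of \cite{Wo1}.

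\begin{lemma}\label{hom}
Multiplication induces an isomorphism $R_{e-d}\cong\Hom(M(d),M(e))$.
\end{lemma}

\begin{proof}
Let $f$ be a morphism. If $u,v\in R_{d-1}$ are monomials with $x_iu=x_jv$, then $f(u)/u=f(v)/v$. Any two monomials of degree $d-1$ are linked by a chain of such relations, so $f$ is multiplication by a rational function $q$. Since $qx_1^{d-1}$ and $qx_2^{d-1}$ are polynomials, so is $q$.
\end{proof}

A minimal projective presentation of a $B$-module $M$ is the truncation of a map $\phi$ between free graded $R$-modules generated in degrees between $0$ and $n-1$. Since $D\nu P(i)=P(n-1-i)$, the definition of $\tau$ gives
\begin{equation}\label{recipe}
D\tau M\cong\big(\coker\Hom_R(\phi,R)\big)[n-1]_{[0,n-1]} .
\end{equation}
For $-1\leq i\leq n-3$, we put $Y(i)=\fm[i]_{[0,n-1]}$, so that $Y(i)=\rad P(i)$ if $i\geq 0$. This module is generated in degree $i+1$, and its restriction to $[i+1,i+2]$ is the brick $M(2)$. Hence it is indecomposable. For $j\geq1$ we put $Z(j)=I(j)/S(j)$. The socle of $Z(j)$ lies in degree $j-1$, and $Z(j)=DY(n-1-j)$ for $j\geq 2$.

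\begin{lemma}\label{koszul}~
\begin{enumerate}[(i)]
\item We have $\tau X_\alpha^{i,j}\cong DX_\alpha^{n-1-i-j,j}$.
\item If $r=2$, then $\tau Y(i)\cong S(i+2)$.
\item If $r\geq 3$, then $D\tau Y(i)$ is minimally generated by $\binom r2$ elements of degree $n-3-i$. It embeds into a direct sum of copies of $Y(n-4-i)$, and it is isomorphic to $Y(n-4-i)$ if $r=3$. In particular, $0\neq\tau Y(i)\in\EIP(n,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply (\ref{recipe}) to $\phi=\alpha^j$. The module $Y(i)$ is minimally presented by the Koszul differential $\Lambda^2V\otimes R[i+2]\to V\otimes R[i+1]$. Up to shift, its transpose is the map $V^*\otimes R\to\Lambda^2V^*\otimes R$ in the dual Koszul complex. This complex is exact except at $\Lambda^rV^*\otimes R$, where its cohomology is $k$. The cokernel of the transpose is therefore $k$ if $r=2$. If $r\geq 3$, it embeds into $\Lambda^3V^*\otimes\fm$, with equality for $r=3$. Now apply (\ref{recipe}).
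\end{proof}

Throughout, we write $\sigma$ for the Auslander-Reiten translate of $\cK_r$. Part (i) of the next lemma is contained in \cite[\S 2.2]{Wo1}.

\begin{lemma}\label{kron}
Let $r\geq 3$.
\begin{enumerate}[(i)]
\item For $d\geq 2$, the modules $M(d)$ and $W(d)$ are regular, $\sigma M(d)\in\EIP(2,r)$ and $\sigma^{-1}W(d)\in\EKP(2,r)$.
\item For $d\geq 3$, we have $\Hom(\sigma M(2),W(d))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: A morphism $M(d)\to X_\alpha^{0,1}$ annihilates $\alpha R_{d-1}$. It therefore maps $\alpha R_{d-2}$ into the degree zero part of the socle, which is zero. So it induces a morphism $M(d)\to M(1)$ for the polynomial ring $R/\alpha R$ in $r-1\geq 2$ variables, and it vanishes by Lemma \ref{hom}. Proposition \ref{basic} yields $\sigma M(d)\in\EIP(2,r)$. Preprojective modules lie in $\EKP(2,r)$ and preinjective modules in $\EIP(2,r)$, so the non-projective brick $M(d)$ is regular. The statements on $W(d)$ are dual.

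$(ii)$: For $n=2$ we have $Y(-1)=M(2)$, so $D\sigma M(2)$ embeds into a direct sum of copies of $M(2)$ by Lemma \ref{koszul}. Lemma \ref{hom} gives $\Hom(M(d),D\sigma M(2))=0$.
\end{proof}

\subsection{The algebra $B(c,r)$}
From now on, we assume $(n,r)\neq(2,2)$. Let $c$ be as in the introduction, so that $n\geq c$, and put $A=B(c,r)$.

For $r\geq 3$, the algebra $A$ is wild hereditary. For $r=2$, it is the endomorphism algebra of a preprojective tilting module over the path algebra of the wild quiver $\bullet\to\bullet\rightrightarrows\bullet$ (Kerner, see \cite[\S 4]{Wo2}). In both cases, $A$ has global dimension at most two, and \cite{Ri1} and \cite[VIII.4.5]{ASS} give the following. The quiver $\Gamma(c,r)$ consists of a preprojective component formed by the $\tau_A$-orbits of the projective modules, a preinjective component formed by those of the injective modules, and regular components of type $\ZA$. There are no non-zero maps from preinjective to regular or preprojective modules, and none from regular to preprojective modules.

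Let $\Phi$ be the Coxeter transformation of $A$, defined by $\Phi(\udim P(i))=-\udim I(i)$. For $r\geq 3$, we have $\Phi(d)=((r^2-1)d_0-rd_1,\,rd_0-d_1)$, and we put
\[\rho=\Big(\frac{r+\sqrt{r^2-4}}{2}\Big)^2,\qquad \delta(d)=\sqrt{\rho}\,d_1-d_0,\qquad y=(1,\sqrt\rho).\]
For $r=2$, we have $\Phi(d)=(4d_1-3d_2,\,3d_1-2d_2,\,2d_1-d_0-d_2)$, and we put
\[\rho=\frac{3+\sqrt5}{2},\qquad \delta(d)=2d_1-d_0+\rho^{-1}(d_2-2d_1),\qquad y=(\rho^{-1},2,\rho).\]
Direct computation shows that $\delta\Phi=\rho^{-1}\delta$, $\Phi y=\rho^{-1}y$ and $\delta(y)>0$. The eigenvalues of $\Phi$ are $\rho$, $\rho^{-1}$ and, for $r=2$, also $-1$ with eigenvector $(2,1,2)$. We write $\delta(N)$ for $\delta(\udim N)$. For wild hereditary algebras, the following sign rule goes back to de la Pe\~na and Takane \cite{PT}.

\begin{lemma}\label{sign}
Let $N$ be an indecomposable $A$-module. Then $\delta(\tau_AN)\leq\rho^{-1}\delta(N)$. Moreover, $\delta(N)<0$ if $N$ is preinjective, and $\delta(N)>0$ otherwise.
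\end{lemma}

\begin{proof}
One checks that $\delta(P(i))>0$ for all $i$, whence $\delta(I(i))<0$. A minimal projective resolution $0\to P_2\to P_1\to P_0\to N\to0$ gives
\begin{equation}\label{cox}
\udim\tau_AN=\Phi(\udim N)+\udim\nu N+\udim\nu P_2 .
\end{equation}
If $N$ is preinjective, then $\nu N=0$, and (\ref{cox}) shows inductively that $\delta$ is negative on the preinjective component. For arbitrary $N$, the module $\nu N$ is a factor module of $\nu P_0$ and hence preinjective. So (\ref{cox}) implies the asserted inequality, which in turn shows inductively that $\delta$ is positive on the preprojective component.

Regular modules satisfy $\nu N=0$, and they have projective dimension one because no injective module maps non-trivially to $\tau_AN$. For regular $N$, the non-negative vectors $\rho^{-m}\udim\tau_A^{-m}N=\rho^{-m}\Phi^{-m}(\udim N)$ thus converge to $\delta(N)\delta(y)^{-1}y$, and so $\delta(N)\geq 0$. Since $\rho$ is irrational, $\delta(N)=0$ would force $r=2$ and $\udim N\in\mathbb{Z}(2,1,2)$. This is impossible, as it gives $\udim\tau_AN=-\udim N$.
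\end{proof}

Write an $A$-module as $N=N'\oplus N''$, where $N''$ is preinjective and $N'$ has no non-zero preinjective summand, and define $\delta^+(N)=\delta(N')\geq 0$.

\begin{lemma}\label{plus}~
\begin{enumerate}[(i)]
\item We have $\delta^+(\tau_AN)\leq\rho^{-1}\delta^+(N)$.
\item If $U$ is a factor module of $N$, then $\delta^+(U)\leq\delta^+(N)$.
\item For each $b\in\mathbb{N}$ there is $\varepsilon_b>0$ with the following property. If $\delta^+(N)<\varepsilon_b$ and $Z$ is a module of dimension at most $b$ without non-zero preinjective summands, then $\Hom(N,Z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{sign}. In (ii), the epimorphism $N\to U'$ vanishes on $N''$. So $N'\to U'$ is surjective, and its kernel has no preinjective summand. Thus $\delta(U')\leq\delta(N')$. For (iii), let $\varepsilon_b$ be the least positive value of $\delta$ on the finitely many dimension vectors of modules of dimension at most $b$. The image $U$ of a non-zero map $N\to Z$ has no preinjective summand, whence $\delta^+(N)\geq\delta(U)\geq\varepsilon_b$.
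\end{proof}

\section{The Auslander-Reiten quiver of $B(n,r)$}

\subsection{Iterated translates}
We first follow the modules $\tau^mM$ on the last $c$ vertices.

\begin{lemma}\label{restrict}
Let $J=[a,n-1]$ and let $tM$ be the largest factor module of $M\in\modi B$ that is supported in $J$. Then $(\tau M)_J$ is the direct sum of $\tau_J(tM)$ and an injective $B_J$-module.
\end{lemma}

\begin{proof}
Let $P_1\to P_0$ be a minimal projective presentation of $M$. Since $t=B_J\otimes_B-$, the map $tP_1\to tP_0$ is a projective presentation of $tM$ over $B_J$. The modules $P(i)$ with $i\in J$ are the indecomposable projective $B_J$-modules, and $\Hom(P,P(i))=\Hom(tP,P(i))$ for these $i$. Hence the restriction of $\nu P_1\to\nu P_0$ to $J$ is the image of $tP_1\to tP_0$ under the Nakayama functor of $B_J$. Taking kernels proves the assertion.
\end{proof}

The next theorem replaces the lemma of Kerner on wild hereditary algebras that is used in \cite[\S 3.1]{Wo1}.

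\begin{theorem}\label{eventually}
There is a constant $C_0=C_0(n,r)$ such that $\tau^mM\in\EIP(n,r)$ and $\tau^{-m}M\in\EKP(n,r)$ for all $M\neq 0$ and all $m\geq\log_\rho\dim_kM+C_0$.
\end{theorem}

\begin{proof}
Let $J=[n-c,n-1]$ and identify $B_J$ with $A$. Since $tM$ is a factor module of $M_J$, Lemmas \ref{restrict} and \ref{plus} give
\[\delta^+((\tau M)_J)=\delta^+(\tau_J(tM))\leq\rho^{-1}\delta^+(tM)\leq\rho^{-1}\delta^+(M_J).\]
If $\kappa$ is the largest coefficient of $\delta$, we obtain $\delta^+((\tau^mM)_J)\leq\kappa\rho^{-m}\dim_kM$ for all $m\geq 0$.

Suppose that this bound is less than $\varepsilon_b$, where $b=\dim_kB$. The modules $(X_\alpha^{i,1})_J$ have dimension at most $b$. They belong to $\cN(c,r)$, so they have no preinjective summands by Proposition \ref{basic}. By Lemma \ref{plus}, every morphism $\tau^mM\to X_\alpha^{i,1}$ vanishes on $J$, and hence it is zero. Proposition \ref{basic} now gives $\tau^{m+1}M\in\EIP(n,r)$. The second assertion is dual.
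\end{proof}

Once an orbit has entered $\EIP(n,r)$, two further steps confine it to the first $c$ vertices. To prove this, we use two facts about a $B$-module $L$. First, the multiplicity of $P(i)$ in the term $P_1$ of a minimal presentation of $L$ is $\dim_k\Ext^1(L,S(i))$, and $\tau L\subseteq\nu P_1$. Hence
\begin{equation}\label{support}
\tau L\text{ is supported in }[0,c-1]\quad\text{if }\Ext^1(L,S(i))=0\text{ for all }i\geq c.
\end{equation}
Second, for $i\geq1$ the sequence $0\to S(i)\to I(i)\to Z(i)\to 0$ shows that
\begin{equation}\label{exthom}
\Ext^1(L,S(i))\cong\Hom(L,Z(i))\quad\text{if }L_i=0,
\end{equation}
and this space vanishes if also $L_{i-1}=0$.

\begin{prop}\label{twosteps}
If $N\in\EIP(n,r)$, then $\tau^2N$ is supported in $[0,c-1]$.
\end{prop}

\begin{proof}
We may assume $n>c$. We identify $\cK_r$ with $B_{[0,1]}$ and put $\bar N=N_{[0,1]}\in\EIP(2,r)$. As $N$ is generated in degree zero, its minimal presentation has the form $P(1)^b\oplus P'\to P(0)^a$, where $P'$ is a direct sum of modules $P(j)$ with $j\geq2$. The restriction to $[0,1]$ is a minimal presentation of $\bar N$ over $\cK_r$. The component $I(1)^b\to I(0)^a$ of the induced map $I(1)^b\oplus\nu P'\to I(0)^a$ therefore has kernel $\sigma\bar N$ and cokernel $\Hom_{\cK_r}(\bar N,\cK_r)^*$. The cokernel is zero by Proposition \ref{basic}, and we obtain an exact sequence
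\begin{equation}\label{seq}
0\to\sigma\bar N\to\tau N\to\nu P'\to0 .
\end{equation}

Let $2\leq i\leq n-1$. For any $B$-module $L$, the space $\Ext^1(L,S(i))$ may be computed in the category of graded $R$-modules. So it is dual to $\Tor_1^R(L,k)_i$, the homology of the Koszul complex
\[\Lambda^2V\otimes L_{i-2}\to V\otimes L_{i-1}\to L_i .\]
For $L=I(j)$, the dual complex is $R_{j-i}\to V^*\otimes R_{j-i+1}\to\Lambda^2V^*\otimes R_{j-i+2}$, which is exact because $r\geq2$. Thus $\Ext^1(\nu P',S(i))=0$, and (\ref{seq}) and (\ref{exthom}) give an embedding
\[\Ext^1(\tau N,S(i))\hookrightarrow\Ext^1(\sigma\bar N,S(i))\cong\Hom(\sigma\bar N,Z(i)).\]
The right-hand side vanishes for $i\geq3$. If $i=2$ and $r\geq3$, then $Z(2)=W(2)$ is a regular $\cK_r$-module. Computing over $\cK_r$, we get
\[\Hom(\sigma\bar N,W(2))=\overline{\Hom}(\sigma\bar N,W(2))\cong\underline{\Hom}(\bar N,\sigma^{-1}W(2))=0\]
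from Lemma \ref{kron} and Proposition \ref{basic}. Now apply (\ref{support}) to $L=\tau N$.
\end{proof}

Theorem \ref{eventually}, Proposition \ref{twosteps} and its dual prove Theorem (A)(i). For the rest of this section, we identify $A$ with $B_{[0,c-1]}$. The following converse is close to Worch's result on lifting cones along one-point extensions \cite[\S 4]{Wo2}.

\begin{lemma}\label{converse}
Let $L$ be an indecomposable $A$-module. Then $\tau(\tau_A^mL)\cong\tau_A^{m+1}L$ for all large $m$, and for all $m\geq0$ if $L$ is preinjective.
\end{lemma}

\begin{proof}
We may assume $n>c$. As an $A$-module, $Z(c)$ is the dual of the $A$-module $Y(-1)$. By Lemma \ref{koszul}, applied to $A$, we have $\tau_AY(-1)\notin\EKP(c,r)$. So $Y(-1)$ is not preprojective, and $Z(c)$ is not preinjective. By Lemma \ref{plus}, we have $\Hom(\tau_A^mL,Z(c))=0$ for all large $m$, and for all $m\geq 0$ if $L$ is preinjective. For these $m$, (\ref{support}) and (\ref{exthom}) show that $\tau(\tau_A^mL)$ is an $A$-module. If $\tau_A^mL$ is non-zero, then it is not projective over $B$, and the Auslander-Reiten sequence ending in it lies in $\modi A$.
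\end{proof}

\subsection{The components}
An indecomposable module $M$ is called \textit{left stable} if $\tau^mM\neq0$ for all $m\geq0$, and \textit{stable} if this holds for all $m\in\mathbb{Z}$. The stable modules span a full translation subquiver $\Gamma_s(n,r)$ of $\Gamma(n,r)$, the \textit{stable part}. A component of $\Gamma(n,r)$ is \textit{regular} if all its modules are stable. The modules that are not stable are the $\tau^{-m}P(i)\in\EKP(n,r)$ and the $\tau^mI(j)\in\EIP(n,r)$, where $m\geq0$. By Proposition \ref{basic}, no orbit contains both a projective and an injective module.

\begin{theorem}\label{shape}~
\begin{enumerate}[(i)]
\item The preinjective component $\cI$ of $B_{[0,c-1]}$ and the preprojective component $\cP$ of $B_{[n-c,n-1]}$ are components of $\Gamma(n,r)$.
\item Let $0\leq i<n-c$ and $c\leq j<n$. Then $Y(i)$ and $Z(j)$ are stable. The only arrows of $\Gamma(n,r)$ that meet the orbits of $P(i)$ and $I(j)$ are the single arrows
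\[\tau^{-m}Y(i)\to\tau^{-m}P(i)\to\tau^{-m-1}Y(i),\qquad\tau^{m+1}Z(j)\to\tau^mI(j)\to\tau^mZ(j)\]
with $m\geq0$.
\item The components of $\Gamma_s(n,r)$ are of type $\ZA$ and correspond bijectively to the regular components of $\Gamma(c,r)$. The modules $Z(j)$ from (ii) lie on the boundaries of pairwise different components of $\Gamma_s(n,r)$, and so do the modules $Y(i)$.
\item For $i,j$ as in (ii), the modules $P(i)$ and $I(j)$ belong to the same component of $\Gamma(n,r)$ if and only if either $r=3$ and $j=i+3$, or $r=2$ and $j=i+4$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(i)$: By Lemma \ref{converse}, all Auslander-Reiten sequences of $\cI$ remain almost split in $\modi B$. The injective $A$-modules $I(j)$, $j<c$, are injective over $B$, and over both algebras their immediate successors are the summands of $I(j)/S(j)$. So every module in $\cI$ has the same neighbours in both quivers. The statement on $\cP$ is dual.

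$(ii)$: We have $Y(i)\in\EKP(n,r)$. If $r\geq3$, then $\tau Y(i)$ is a non-zero module in $\EIP(n,r)$ by Lemma \ref{koszul}. If $r=2$, then $\tau Y(i)=S(i+2)$ with $2\leq i+2\leq n-2$. This simple module lies in neither $\EIP(n,r)$ nor $\EKP(n,r)$, and $0\neq\tau S(i+2)\in\EIP(n,r)$ by Proposition \ref{basic}. In both cases $Y(i)$ is stable, and so is $Z(j)$ by duality.

Consider an arrow $M\to N$ that meets the orbit of $I(j)$. As long as its source is not injective, we may replace it by $N\to\tau^{-1}M$. This changes neither the multiplicity nor the pair of orbits involved. After finitely many steps, we reach an arrow with injective source $I(j')$, where $j'\geq c$ by (i). This is the single arrow $I(j')\to Z(j')$. Since $Z(j')$ is stable, we have $j'=j$. This proves the statement on $I(j)$, and the one on $P(i)$ is dual.

$(iii)$: Let $M\notin\cI$ be left stable. By Theorem \ref{eventually} and Proposition \ref{twosteps}, the Auslander-Reiten sequence ending in $\tau^mM$ lies in $\modi A$ for all large $m$. As an $A$-module, $\tau^mM$ is then left stable, and it is not preinjective by (i). So it is regular, and
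\[\ell(M)=\tau_A^{-m}\tau^mM\qquad(m\gg0)\]
is a well-defined regular $A$-module. The map $\ell$ is injective on isomorphism classes and satisfies $\ell\tau=\tau_A\ell$. The number of arrows $M\to N$ between left stable modules equals the number of arrows $\tau^mM\to\tau^mN$, which can be read off from the Auslander-Reiten sequence ending in $\tau^mN$. Hence it equals the number of arrows $\ell(M)\to\ell(N)$. By Lemma \ref{converse}, the image of $\ell$ meets every regular $\tau_A$-orbit.

Thus $\ell$ induces a bijection between the left stable orbits outside $\cI$ and the regular $\tau_A$-orbits. The former are the stable orbits together with the orbits of $I(c),\ldots,I(n-1)$. By (ii), the module $\ell(I(j))$ is quasi-simple, and its neighbour $\ell(Z(j))$ has quasi-length two. A $\ZA$-component has only one quasi-simple orbit, so different $j$ give different components. Consequently, $\ell$ identifies $\Gamma_s(n,r)$ with the quiver obtained from the regular part of $\Gamma(c,r)$ by deleting the bottom row in $n-c$ different components. Deleting the bottom row of $\ZA$ leaves a copy of $\ZA$, and $\ell(Z(j))$ lies on its boundary. The assertion on the $Y(i)$ follows by duality.

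$(iv)$: By (ii) and (iii), the modules $P(i)$ and $I(j)$ belong to the same component if and only if $Y(i)$ and $Z(j)$ belong to the same orbit.

Let $r\geq3$. An orbit contains at most one module $M\in\EIP(n,r)$ with $\tau^{-1}M\in\EKP(n,r)$, and both $\tau Y(i)$ and $Z(j)$ have this property. The condition therefore reads $D\tau Y(i)\cong Y(n-1-j)$. The right-hand side has $r$ generators of degree $n-j$. By Lemma \ref{koszul}, the isomorphism holds if and only if $r=3$ and $j=i+3$.

Let $r=2$. By the proof of (ii), the only module in the orbit of $Y(i)$ outside $\EIP(n,r)\cup\EKP(n,r)$ is $S(i+2)$. Dually, the only such module in the orbit of $Z(j)$ is $S(j-2)$. The orbits thus agree if and only if $j=i+4$.
\end{proof}

For $n>c$, there are $2(n-c)$ non-stable orbits outside $\cP\cup\cI$. The number of pairs in (iv) is $n-3$ for $r=3$ and $n-4$ for $r=2$. This completes the proof of Theorem (A). For $r=3$, a component containing both a projective and an injective module looks as follows:
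\[\xymatrix@R=0.9em@C=0.9em{
& \vdots && \vdots && \vdots && \vdots \\
\bullet\ar[rd] && \bullet\ar[rd] && \bullet\ar[rd] && \bullet\ar[rd] && \bullet\\
\cdots & \bullet\ar[ru]\ar[rd] && Z(i+3)\ar[ru] && Y(i)\ar[ru]\ar[rd] && \bullet\ar[ru]\ar[rd] & \cdots\\
\bullet\ar[ru] && I(i+3)\ar[ru] &&&& P(i)\ar[ru] && \bullet}\]

\begin{cor}\label{nonreg}
Every non-regular component of $\Gamma(n,r)$ is contained in $\CJT(n,r)$.
\end{cor}

\begin{proof}
Twisting by $g\in\GL(V)$ induces an automorphism of $\Gamma(n,r)$. It fixes all $P(i)$ and $I(j)$, hence all non-stable modules, and it fixes the modules $Y(i)$ and $Z(j)$. An automorphism of $\ZA$ with a fixed vertex is trivial. So every module in a non-regular component is isomorphic to all its twists, and $\GL(V)$ is transitive on $V\setminus0$.
\end{proof}

\begin{rem}
The generalized $W$-module $W^{(r)}_{n+1,n}$ of \cite{Wo1} is $DY(-1)$. By Lemma \ref{koszul}, it equals $\tau Y(n-3)$ if $r=3$ and $n\geq3$, and $\tau^2Y(n-4)$ if $r=2$ and $n\geq4$. Its component then contains a projective module. In these two cases, the statement in \cite{Wo2} that generalized $W$-modules lie in $\ZA$-components has to be read in $\Gamma_s(n,r)$.
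\end{rem}

\section{Regular components}

\subsection{Cones and constant Jordan type}
Let $\cC$ be a regular component of $\Gamma(n,r)$. By Theorem \ref{shape}, it is of type $\ZA$. We label its quasi-simple modules as $Q(s)$, $s\in\mathbb{Z}$, with $\tau Q(s)=Q(s-1)$. For $a\leq b$, let $Q(a,b)$ be the module with quasi-socle $Q(a)$ and quasi-top $Q(b)$, and put $Q(a+1,a)=0$. The Auslander-Reiten sequences in $\cC$ are
\begin{equation}\label{mesh}
0\to Q(a,b-1)\to Q(a,b)\oplus Q(a+1,b-1)\to Q(a+1,b)\to0\qquad(a<b).
\end{equation}
The irreducible maps $Q(a,b-1)\to Q(a,b)$ are injective, and $Q(a,b)/Q(a,s)\cong Q(s+1,b)$ for $a\leq s\leq b$ (cf.\ \cite{Ri1}). So $Q(a,b)$ has a filtration with factors $Q(a),\ldots,Q(b)$, its \textit{quasi-composition factors}.

\begin{theorem}\label{cones}
There are a unique labelling and a unique $\cW(\cC)\in\mathbb{N}_0$ such that
\[Q(a,b)\in\EIP(n,r)\iff b\leq0,\qquad Q(a,b)\in\EKP(n,r)\iff a>\cW(\cC).\]
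Moreover, $\cW(\cC)\leq2\log_\rho\dim_kM+2C_0+1$ for every $M\in\cC$.
\end{theorem}

\begin{proof}
By Theorem \ref{eventually}, we have $Q(s)\in\EIP(n,r)$ for $s\ll0$ and $Q(s)\in\EKP(n,r)$ for $s\gg0$. Proposition \ref{basic} now gives the two equivalences for quasi-simple modules. They extend to all $Q(a,b)$, since both classes are closed under extensions, the first under factor modules and the second under submodules. For $M=Q(a,b)$ and $m=\lceil\log_\rho\dim_kM+C_0\rceil$, Theorem \ref{eventually} yields $b-m\leq0$ and $a+m>\cW(\cC)$. Hence $\cW(\cC)\leq2m-1$.
\end{proof}

This is Theorem (B)(i), with $W_{\cC}=Q(0)$. We deduce part (ii) from a statement on the analogs of the non-maximal rank varieties of Friedlander and Pevtsova \cite{FP}.

\begin{defi}
For $M\in\modi B$, $j\geq1$ and $\alpha\in V\setminus0$, we put
\[d^j_\alpha(M)=\max_{\beta\in V\setminus 0}\rk^j_\beta(M)-\rk^j_\alpha(M),\qquad\cV^j(M)=\{[\alpha]\in\mathbb{P}(V)\mid d^j_\alpha(M)>0\}.\]
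\end{defi}

The maximum is attained on a dense open subset of $V$, and $M\in\CJT(n,r)$ if and only if all $\cV^j(M)$ are empty. For a submodule $U\subseteq M$, the Snake Lemma, applied to the maps $\alpha^j\colon M_i\to M_{i+j}$, gives (cf.\ \cite[\S 2.2]{Wo1})
\begin{equation}\label{snake}
\cV^j(M)=\begin{cases}\cV^j(M/U)&\text{if }U\in\EIP(n,r),\\ \cV^j(U)&\text{if }M/U\in\EKP(n,r).\end{cases}
\end{equation}

\begin{lemma}\label{testqs}
The module $X=X_\alpha^{i,j}$ is quasi-simple in a regular component, and $\cV^j(X)=\cV^j(\tau X)=\{[\alpha]\}$.
\end{lemma}

\begin{proof}
A form $\beta\notin k\alpha$ is injective on $X_0,\ldots,X_{n-2}$. So $\rk^j_\beta(X)$ is positive and independent of such $\beta$, whereas $\alpha^jX=0$. This gives $\cV^j(X)$, and Lemma \ref{koszul} gives $\cV^j(\tau X)$. By Corollary \ref{nonreg}, the component of $X$ is regular.

If $X=Q(a,b)$ with $a<b$, then $U=Q(a,b-1)$ is a non-zero submodule of $X$ and a factor module of $\tau X$. By Lemma \ref{koszul}, a form $\beta\notin k\alpha$ induces bijections $U_l\to U_{l+1}$ for $0\leq l\leq n-2$. Thus $U_0\neq0$, which forces $i=0$ and $U=X$. Then $\dim_kX_1=1$, whence $r=2$ and $j=1$. But now $\tau X$ is supported in $[0,1]$ and $U_{n-1}\neq0$, so $(n,r)=(2,2)$, a contradiction.
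\end{proof}

\begin{theorem}\label{union}
For all $j\geq1$ and $a\leq b$, we have
\[\cV^j(Q(a,b))=\bigcup_{s=a}^b\cV^j(Q(s)).\]
In particular, $Q(a,b)$ has constant Jordan type if and only if $Q(a),\ldots,Q(b)$ do.
\end{theorem}

\begin{proof}
Fix $j$. Put $\chi_\alpha(M)=1$ if $M\cong X_\alpha^{i,j}$ for some $i$, and $\chi_\alpha(M)=0$ otherwise. Let $0\to\tau M\to E\to M\to0$ be an Auslander-Reiten sequence. For indecomposable $X$, the cokernel of $\Hom(X,E)\to\Hom(X,M)$ is one-dimensional if $X\cong M$ and zero otherwise. By (\ref{test}), this gives
\[\rk^j_\alpha(E)=\rk^j_\alpha(\tau M)+\rk^j_\alpha(M)+\chi_\alpha(M).\]
By Lemma \ref{testqs}, we have $\chi_\beta(M)\neq0$ for at most one point $[\beta]$. So the maximal ranks are additive, and
\[d^j_\alpha(E)=d^j_\alpha(\tau M)+d^j_\alpha(M)-\chi_\alpha(M).\]
By the same lemma, $\chi_\alpha$ vanishes on the modules of $\cC$ that are not quasi-simple. Induction on $b-a$ using (\ref{mesh}) therefore yields
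\[d^j_\alpha(Q(a,b))=d^j_\alpha(Q(a))+\sum_{s=a+1}^b\big(d^j_\alpha(Q(s))-\chi_\alpha(Q(s))\big).\]
If $\chi_\alpha(Q(s))=1$, then $d^j_\alpha(Q(s))$ and $d^j_\alpha(Q(s-1))$ are both positive, again by Lemma \ref{testqs}. Hence all terms on the right are non-negative, and they all vanish if $d^j_\alpha(Q(s))=0$ for $a\leq s\leq b$. Otherwise, let $s\in[a,b]$ be minimal with $d^j_\alpha(Q(s))>0$. Then $s=a$ or $\chi_\alpha(Q(s))=0$, so the term with index $s$ is positive.
\end{proof}

\subsection{A family of Kronecker modules}
For the rest of the paper, let $r\geq3$. To prove Theorem (B)(iii), we glue translates of small Kronecker modules, using one module for each position in the gap and one for $W_{\cC}$. In this subsection, all modules are $\cK_r$-modules. Recall that the regular modules are closed under extensions and that $\sigma$ is an exact autoequivalence of their category.

We use the following standard fact. If $U$ and $U'$ are indecomposable with $\Hom(U,U')=0$, then the middle term of a non-split sequence $0\to U\to E\to U'\to0$ is indecomposable. Indeed, every endomorphism of $E$ preserves $U$, so a proper decomposition of $E$ would split the sequence.

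Let $F$ be the module of dimension vector $(1,1)$ on which $x_1$ acts as the identity and $x_2,\ldots,x_r$ act as zero. Then $DF\cong F$, and $F$ has no non-zero submodule in $\EIP(2,r)$. As $F$ lies in neither $\EIP(2,r)$ nor $\EKP(2,r)$, it is regular. For $m\geq3$, the Euler form gives
\[\dim_k\Hom(F,W(m))-\dim_k\Ext^1(F,W(m))=\dim_kR_m-(r-1)\dim_kR_{m-1}<0,\]
because $\dim_kR_m/\dim_kR_{m-1}=(m+r-1)/m<r-1$. We may thus fix a non-split sequence
\[0\to W(m)\to W'(m)\to F\to0 .\]
We call $W(m)$ and $W'(m)$ the \textit{blocks of level $m$}, where $m\geq3$. They are indecomposable and regular.

\begin{lemma}\label{blocks}
Let $H$ be a block.
\begin{enumerate}[(i)]
\item We have $\Hom(H,Z)=0$ for all $Z\in\cN(2,r)$.
\item For $t\geq1$, we have $\sigma^{-t}H\in\EKP(2,r)$.
\item For $t\geq1$ and $d\geq2$, we have $\Hom(M(d),\sigma^{-t}H)=0$.
\item For every block $H'$ of level $3$, we have $\Hom(H,H')\neq0$.
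\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to prove (i)--(iii) for $W(m)$ and $F$ in place of $H$.

$(i)$: For $W(m)$, this is Proposition \ref{basic}. The generator of $F$ is annihilated by $x_2$ and $x_3$, and one of these forms is injective on $Z_0$.

$(ii)$: By Proposition \ref{basic}, we may assume $t=1$. For $W(m)$, use Lemma \ref{kron}. Part (i) and Proposition \ref{basic} give $\sigma F\in\EIP(2,r)$, and $\sigma^{-1}F\cong D\sigma F$.

$(iii)$: Since $M(d)$ is a factor module of a direct sum of copies of $M(2)$, we may assume $d=2$. For $U\in\{W(m),F\}$ we have $\Hom(M(2),\sigma^{-t}U)\cong\Hom(\sigma M(2),\sigma^{1-t}U)$, and $\sigma M(2)\in\EIP(2,r)$. For $t\geq2$, this space vanishes by (ii). For $t=1$, it vanishes by Lemma \ref{kron} if $U=W(m)$, and because $F$ has no non-zero submodule in $\EIP(2,r)$ if $U=F$.

$(iv)$: Lemma \ref{hom} provides a non-zero map $M(3)\to M(m)$, and evaluation at $(1,0,\ldots,0)$ is a non-zero map $M(3)\to F$. By duality, $W(m)$ and $F$ both map non-trivially to $W(3)\subseteq H'$, and one of them is a factor module of $H$.
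\end{proof}

\begin{prop}\label{glue}
Let $w\geq0$, let $H^0$ be a block of level $m\geq4$ and let $H^1,\ldots,H^w$ be blocks of level $3$. There is a quasi-simple regular module $N$ with a filtration
\[0=N^{-1}\subset N^0\subset\cdots\subset N^w=N,\qquad N^s/N^{s-1}\cong\sigma^{-s}H^s .\]
\end{prop}

\begin{proof}
We construct indecomposable modules $N^s$ inductively, beginning with $N^0=H^0$. Let $s\geq1$. By Lemma \ref{blocks}(iv), the factor module $\sigma^{1-s}H^{s-1}$ of $N^{s-1}$ maps non-trivially to $\sigma^{1-s}H^s$. Hence
\[\Ext^1(\sigma^{-s}H^s,N^{s-1})\cong\Hom(N^{s-1},\sigma^{1-s}H^s)^*\neq0,\]
and we let $N^s$ be the middle term of a non-split extension. For $t<s$, we have $\Hom(\sigma^{-t}H^t,\sigma^{-s}H^s)\cong\Hom(H^t,\sigma^{t-s}H^s)=0$ by Lemma \ref{blocks}(i),(ii). So $\Hom(N^{s-1},\sigma^{-s}H^s)=0$, and $N^s$ is indecomposable.

The module $N=N^w$ is regular, and $\sigma^{-1}N\in\EKP(2,r)$. Assume that $N=Q(a,b)$ with $a<b$, and put $Q=Q(a)\subset N$. Then $N/Q\cong Q(a+1,b)$ embeds into $\sigma^{-1}N$, so $W(m)\subseteq H^0\subseteq Q$ by Lemma \ref{blocks}(i). Applying $\sigma$ to the chain $H^0\subseteq Q\subset Q(a,a+1)\subseteq N$, we obtain
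\[\sigma H^0\subseteq\sigma Q\subset E\subseteq\sigma N,\]
where $0\to\sigma Q\to E\xrightarrow{g}Q\to0$ is almost split.

There is a submodule $G\subseteq E$ with $G\in\EIP(2,r)$ and $g(G)=W(m)$. Indeed, if $W(m)\neq Q$, then the inclusion $W(m)\to Q$ lifts to $E$, and we take the image of a lift. If $W(m)=Q$, then $\sigma Q$ and $Q$ lie in $\EIP(2,r)$, and we take $G=E$.

In case $w=0$, put $N^1=N$ and $H^1=0$. By Lemma \ref{blocks}(ii), we have $\sigma N/\sigma N^1\in\EKP(2,r)$, so $G\subseteq\sigma N^1$. Since $g$ annihilates $\sigma H^0$, the module $W(m)$ is a subquotient of $\sigma N^1/\sigma H^0\cong H^1$. This contradicts $\dim_kH^1\leq\dim_kW(3)+2<\dim_kW(m)$.
\end{proof}

\subsection{Components with a prescribed gap}
We now let $J=[n-2,n-1]$ and regard $\cK_r$-modules as $B$-modules by identifying $\cK_r$ with $B_J$. Then $\EKP(2,r)\subseteq\EKP(n,r)$.

A minimal projective resolution of a $\cK_r$-module $L$ is also one over $B$. Hence $(\tau L)_J\cong\sigma L$. For $a\leq n-3$, we have $P(a)_J=M(n-1-a)$, and thus
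\begin{equation}\label{coind}
(\tau L)_a\cong\Ext^1_B(L,P(a))^*\cong\Ext^1_{\cK_r}(L,P(a)_J)^*\cong\Hom(M(n-1-a),\sigma L).
\end{equation}
This is an instance of Ringel's description of $\tau$ for one-point extensions \cite[2.5]{Ri2}, which was applied to $B(n,r)$ in \cite{Wo2}. For a block $H$, we consider the $B$-module $\tilde H=\tau(\sigma^{-1}H)$. It satisfies $\tilde H_J\cong H$.

\begin{lemma}\label{lift}
Let $H$ be a block of level $m$.
\begin{enumerate}[(i)]
\item For $t\geq1$, we have $\tau^{-t}\tilde H\cong\sigma^{-t}H\in\EKP(n,r)$ and $\tau^t\tilde H\in\EIP(n,r)$.
\item We have $\Hom(\tau^t\tilde H,P(a))=0$ whenever $t\geq0$ or $a\in J$.
\item If $H=W(m)$, then $\tilde H\in\EIP(n,r)$. If $H=W'(m)$, then $\tilde H\notin\CJT(n,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$: By (\ref{coind}) and Lemma \ref{blocks}(iii), we have $\tau(\sigma^{-t-1}H)\cong\sigma^{-t}H$ for $t\geq1$. This gives the first statement. By Lemma \ref{blocks}(i), a morphism from $\tilde H$ to a module in $\cN(n,r)$ vanishes on $J$, and hence it is zero. Proposition \ref{basic} gives the second statement.

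$(ii)$: We have just treated $t=0$, and the case $t\geq1$ follows from (i). If $t<0$ and $a\in J$, then $\tau^t\tilde H$ is a regular and $P(a)$ a projective $\cK_r$-module.

$(iii)$: Let $\phi$ be a matrix whose columns form a basis of the linear relations between the monomials of degree $m-1$. Over $\cK_r$, it presents $M(m)$ minimally, and its transpose presents $\sigma^{-1}W(m)=D\sigma M(m)$ minimally. Over $R$, the matrix $\phi$ presents $\fm^{m-1}$, since the powers of $\fm$ are linearly presented. For $H=W(m)$, (\ref{recipe}) thus gives $D\tilde H\cong\fm^{m-1}[1-m]_{[0,n-1]}\in\EKP(n,r)$.

Let $H=W'(m)$. By (\ref{snake}), we have $[x_2]\in\cV^1(F)=\cV^1(H)$. A general linear form has maximal rank on each $\tilde H_i$, while $x_2$ does not have maximal rank on $\tilde H_{n-2}$. Hence $[x_2]\in\cV^1(\tilde H)$.
\end{proof}

For $n\geq3$, we cannot appeal to the exactness of $\tau$ on regular modules. Part (ii) of the lemma shows that $\tau$ nevertheless respects our filtrations.

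\begin{lemma}\label{filtration}
Let $N$ be as in Proposition \ref{glue} and let $L=\sigma^{-1}N$. For each $t\geq0$, there is a module $G^t\in\EIP(n,r)$ such that $\tau^tL\oplus G^t$ has a filtration $0=T^{-1}\subset T^0\subset\cdots\subset T^w$ with $T^s/T^{s-1}\cong\tau^{t-1-s}\tilde H^s$.
\end{lemma}

\begin{proof}
For $t=0$, take $G^0=0$ and use Lemma \ref{lift}(i). Suppose that the filtration is given for some $t$, and let $\mu^s$ be a minimal projective presentation of $T^s/T^{s-1}$. The Horseshoe Lemma provides projective presentations $\pi^s$ of the $T^s$ and degreewise split exact sequences $0\to\pi^{s-1}\to\pi^s\to\mu^s\to0$. Applying $\nu$ and the Snake Lemma, we get exact sequences
\[0\to\ker\nu\pi^{s-1}\to\ker\nu\pi^s\to\tau^{t-s}\tilde H^s\xrightarrow{\partial}\nu T^{s-1}.\]
We claim that $\partial=0$. If $s\leq t$, then all factors of $T^{s-1}$ have the form $\tau^u\tilde H$ with $u\geq0$, so $\nu T^{s-1}=0$ by Lemma \ref{lift}(ii). If $s>t$, then $\tau^{t-s}\tilde H^s$ is supported in $J$, whereas $(\nu T^{s-1})_J=0$ by Lemma \ref{lift}(ii).

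Thus $\ker\nu\pi^w$ has a filtration with factors $\tau^{t-s}\tilde H^s$. This module is the direct sum of $\tau^{t+1}L$, of $\tau G^t$ and of an injective module. We let $G^{t+1}$ be the sum of the last two.
\end{proof}

\begin{theorem}\label{realize}
Let $n\geq2$, $r\geq3$, $w\in\mathbb{N}_0$ and $\Sigma\subseteq\{1,\ldots,w\}$. There are infinitely many regular components $\cC$ of $\Gamma(n,r)$ with $\cW(\cC)=w$ and $\Sigma(\cC)=\Sigma$.
\end{theorem}

\begin{proof}
Let $m_0=m\geq4$ and $m_1=\cdots=m_w=3$. For $0\leq s\leq w$, put
\[H^s=\begin{cases}W'(m_s)&\text{if }w-s\in\Sigma,\\ W(m_s)&\text{otherwise.}\end{cases}\]
Let $N$ be as in Proposition \ref{glue} and let $L=\sigma^{-1}N$. Then $L\in\EKP(n,r)$. Since $(\tau L)_J\cong N$ contains $W(m)$, we have $\tau L\notin\EKP(n,r)$. In particular, $L$ is stable. By (\ref{coind}) and Lemma \ref{blocks}(iii), we have $\tau(\sigma^{-1}L)\cong L$. So the Auslander-Reiten sequence starting in $L$ is the same over $B$ and over $\cK_r$. Its middle term is indecomposable, and hence $L$ lies on the boundary of its component of $\Gamma_s(n,r)$.

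A boundary orbit contains only one module in $\EKP(n,r)$ whose translate is not in $\EKP(n,r)$, and $\dim_kL$ tends to infinity with $m$, since the modules $\sigma L=N$ have unbounded dimension. So we obtain infinitely many components of $\Gamma_s(n,r)$ as $m$ varies. By Theorem \ref{shape}, all but finitely many of them are regular components of $\Gamma(n,r)$. Let $\cC$ be one of these.

Consider the filtration of $\tau^tL\oplus G^t$ from Lemma \ref{filtration}. By Lemma \ref{lift}, the factors with $s<t-1$ lie in $\EIP(n,r)$, and those with $s>t-1$ are non-zero modules in $\EKP(n,r)$. For $t=w$, the top factor is of the second kind, so $\tau^wL\notin\EIP(n,r)$. For $t=w+1$, the top factor is $\tilde H^w$. It lies in $\EIP(n,r)$ because $0\notin\Sigma$, and so $\tau^{w+1}L\in\EIP(n,r)$. Hence $W_{\cC}=\tau^{w+1}L$ and $\cW(\cC)=w$.

Finally, let $1\leq u\leq w$ and $t=w+1-u$. By (\ref{snake}), we have
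\[\cV^j(\tau^{-u}W_{\cC})=\cV^j(\tau^tL\oplus G^t)=\cV^j(\tilde H^{w-u})\]
for all $j\geq1$. By Lemma \ref{lift}(iii), these sets are all empty if and only if $u\notin\Sigma$.
\end{proof}

This completes the proof of Theorem (B).

\bigskip
{\bf Examples}
\begin{enumerate}
\item Let $\cC$ be the component of $X=X_\alpha^{i,j}$. On the image of a morphism $\tau X\to X_\beta^{l,1}$, a general linear form induces bijections between consecutive degrees. As in Lemma \ref{testqs}, a non-zero image would force $r=2$. So $\tau^2X\in\EIP(n,r)$, and $\tau^{-1}X\in\EKP(n,r)$ by duality and Lemma \ref{koszul}. Thus $\cW(\cC)=2$ and $\Sigma(\cC)=\{1,2\}$, and no module outside the two cones has constant Jordan type. For $n=2$, this is an example from \cite[\S 3]{Wo1}.

\item By \cite[Theorem (B)]{Wo1}, a component of $\Gamma(2,r)$ of width one either lies in $\CJT(2,r)$ or meets it in the two cones only. Theorem \ref{union} extends this dichotomy to all $n$, but it fails for every width $w\geq2$. Take $\Sigma=\{1\}$ in Theorem \ref{realize}. Then $Q(1)$ does not have constant Jordan type, while all modules $Q(2,b)$ do, and they lie outside the two cones.

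\item For $\Sigma=\emptyset$, we obtain components of every width $w$ that consist entirely of modules of constant Jordan type. In particular, a single orbit of quasi-simple modules can contain arbitrarily many modules of constant Jordan type with neither the equal images nor the equal kernels property.
\end{enumerate}

\end{document}
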